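\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}

\title{An elementary proof of the smoothing effect for rough differential equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the regularization bounds of Baudoin, Ouyang and Zhang for equations driven by a fractional Brownian motion with parameter $H>1/4$, under Kusuoka's UFG condition. All integrations by parts are finite dimensional, and non-degeneracy comes from the fact that a monic polynomial in one variable is rarely small. The proof needs no Norris lemma, no moments of the Jacobian and no Sobolev spaces over the Wiener space.
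\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:sde}
X^x_t=x+\sum_{i=1}^d\int_0^tV_i(X^x_s)\,dB^i_s
\end{equation}
on $\R^n$. The vector fields $V_i$ are of class $C_b^\infty$, that is, bounded together with all their derivatives. The components of $B$ are independent fractional Brownian motions with Hurst parameter $H\in(1/4,1)$, so they are centered Gaussian processes with
\[
\E(B^i_sB^i_t)=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right).
\]
Solutions are taken in the rough path sense \cite{CQ,FV}. This gives the Young solution for $H>1/2$ and the Stratonovich solution for $H=1/2$.

Under H\"ormander's condition, $X_t^x$ has a smooth density. This is due to Baudoin and Hairer \cite{BH} for $H>1/2$. In the rough case, Cass and Friz \cite{CF} obtained the existence of the density, and its smoothness was established in \cite{HP,CHLT} with the help of the Jacobian estimates of \cite{CLL}. A quantitative form of the question is to bound the derivatives of
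\[
P_tf(x)=\E\big(f(X_t^x)\big)
\]
without using any derivative of $f$. For Brownian motion, sharp bounds were found by Kusuoka and Stroock \cite{KS}. Kusuoka \cite{Ku} then proved them under the UFG condition (Assumption \ref{UFG} below), which does not require the brackets to span $\R^n$. Baudoin, Ouyang and Zhang extended his result as follows.

\begin{theorem}[Baudoin--Ouyang--Zhang \cite{BOZ}]\label{main}
Let $H\in(1/4,1)$ and suppose that the UFG condition holds. Given $i_1,\dots,i_k\in\{1,\dots,d\}$, there is a constant $C$ such that
\[
|V_{i_1}\cdots V_{i_k}P_tf(x)|\le Ct^{-Hk}\|f\|_\infty,\qquad f\in C_b^\infty,\quad t\in(0,1],\quad x\in\R^n.
\]
\end{theorem}

Our aim is to give a simpler proof of this theorem and of its stronger form in \cite{BOZ}, which involves brackets and $L^p$ norms (Theorem \ref{full}). The constants we obtain do not depend on $x$.

The proof in \cite{BOZ} bounds all the negative moments of a Malliavin-type matrix. It uses small ball estimates and a stochastic Taylor expansion, and in each of the regimes $H>1/2$ and $H\le1/2$ a Norris lemma and an interpolation inequality. Its integration by parts also relies on the Malliavin smoothness of the solution, on \cite{CLL}, and on the continuity of the divergence. Later non-degeneracy estimates, such as those in \cite{BOZ2,BFO,IN}, build on the same approach.

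Two observations allow us to dispense with all these tools. The first is that, in the nilpotent model, the relevant determinant is a homogeneous polynomial of the driving path. Along a well chosen line $B+zg$ it is therefore a \emph{monic} polynomial in $z$, whatever $B$ may be. Using $N$ disjoint time intervals raises the resulting probability bound to the power $N$. The second is that it suffices to perturb the noise on a short initial interval, where the rescaled rough path is bounded and all estimates are deterministic. The later part of the flow never has to be estimated. The length of the interval is selected by a partition of unity.

Several ingredients are borrowed. The linear system for $\beta$, Lemma \ref{variation} and the rescaling of the vector fields come from \cite{Ku,BOZ}; we prove what we need of them. Short time comparison with iterated integrals is used in \cite{KS,CF}, and integration by parts through shifts of the noise goes back to Bismut \cite{Bi}. Lemma \ref{path} is an instance of the existence of universal inputs in control theory (see Sussmann \cite{Su}), and we prove it by the classical concatenation argument. Anti-concentration of polynomials has been applied to Malliavin matrices in other settings, for example by Hairer and Mattingly \cite{HM}, in place of the Norris lemma, and by Nourdin and Poly \cite{NP}.

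Section 2 lists the standard facts on rough paths that we take for granted. Section 3 contains the determinant estimate and Section 4 a localized integration by parts formula. In Section 5 we sum the localized formulas over the scales.

\section{Rough equations driven by fractional Brownian motions}

\subsection{Rough paths}

Fix $\alpha\in(1/4,H)$ with $1/\alpha\notin\mathbb N$. By a rough path we mean a geometric $\alpha$-H\"older rough path over $\R^d$, indexed by $[0,\infty)$ and starting from $0$. On each compact interval it is thus a limit of smooth paths. We write $\|w\|$ for the homogeneous $\alpha$-H\"older norm of $w$ \emph{on the interval $[0,1]$}. It dominates $\sup_{s\le1}|w_s|$.

The dilation $cw$, the time change $w_{\lambda\,\cdot}$ and the translation $w+h$ by a Lipschitz path $h$ extend continuously from smooth paths to rough paths, the last one jointly in $(w,h)$. They therefore obey the usual algebraic rules. Moreover (see \cite[Section 9.4]{FV}),
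\begin{equation}\label{eq:norm}
\|cw\|=|c|\,\|w\|,\qquad \|w+h\|\le C\Big(\|w\|+\sup_{[0,1]}|\dot h|\Big).
\end{equation}
Let $\cD(a,b)$ be the space of smooth paths $h:[0,\infty)\to\R^d$ such that $h(0)=0$ and $\dot h$ has compact support in $(a,b)$. For a family $h_1,\dots,h_m$ and $z\in\R^m$, we put $z\cdot h=\sum_\mu z_\mu h_\mu$.

\subsection{Fractional Brownian motion}

The piecewise linear interpolations of $B$ converge in probability, as the mesh tends to $0$, to a rough path that we also call $B$. The variable $\|B\|$ has moments of all orders, and the rough paths $B_{\lambda\,\cdot}$ and $\lambda^HB$ have the same law (see \cite{CQ} and \cite[Chapter 15]{FV}). The only other property of $B$ that we use is Gaussian regression.

\begin{lemma}\label{split}
Let $h_1,\dots,h_m\in\cD(0,1)$ be linearly independent. There is a non-degenerate centered Gaussian vector $\xi\in\R^m$ such that the rough path $B-\xi\cdot h$ is independent of $\xi$.
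\end{lemma}

\begin{proof}
The Fourier transform of $\dot h_\mu$ is a Schwartz function, so it is square integrable against $|\lambda|^{2H-1}d\lambda$. By the spectral representation of $B$, the path $h_\mu$ then belongs to the Cameron--Martin space: $h_\mu(s)=\E(\zeta_\mu B_s)$ for some $\zeta_\mu$ in the Gaussian space of $B$. The covariance matrix $Q$ of $\zeta$ is invertible because the $h_\mu$ are linearly independent. Put $\xi=Q^{-1}\zeta$. The process $B-\xi\cdot h$ is uncorrelated with $\zeta$, hence independent of $\xi$. By continuity of translation, the rough path $B-\xi\cdot h$ is the limit of the piecewise linear interpolations of this process, so it too is independent of $\xi$.
\end{proof}

\subsection{Equations depending on parameters}

We use two deterministic results.
\begin{itemize}
\item[(a)] For $C_b^\infty$ vector fields, the solution of a rough equation is smooth in the initial point. The solution and these derivatives are jointly continuous in time, initial point and driver. On a compact time interval, each derivative of order at least one is bounded uniformly over all initial points and over bounded sets of drivers \cite[Section 11.2]{FV}.
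\item[(b)] Linear rough equations do not explode. On a compact time interval, their fundamental solutions are bounded uniformly over bounded sets of drivers \cite[Section 10.7]{FV}.
\end{itemize}
Let $c_i(\eps,x)$ be square matrices that are polynomial in $\eps$, with $C_b^\infty$ coefficients. For a rough path $w$, denote by $X^{\eps,x}_s(w)$ and $\beta_s(\eps,x,w)$ the solution of
\begin{equation}\label{eq:system}
dX_s=\sum_{i=1}^d\eps V_i(X_s)\,dw^i_s,\qquad d\beta_s=\sum_{i=1}^dc_i(\eps,X_s)\beta_s\,dw^i_s,\qquad X_0=x,\quad\beta_0=\mathrm{Id}.
\end{equation}

\begin{proposition}\label{smooth}
Let $h_1,\dots,h_m$ be smooth paths. Then $X_s^{\eps,x}(w+z\cdot h)$ and $\beta_s(\eps,x,w+z\cdot h)$ are smooth in $(\eps,x,z)$. They and their derivatives are continuous in $(s,\eps,x,z,w)$. For every $R$, the matrix $\beta_s$ and each of its derivatives in $(\eps,x,z)$ are bounded on the set
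\[
s\le1,\quad|\eps|\le1,\quad x\in\R^n,\quad z=0,\quad\|w\|\le R.
\]
\end{proposition}

\begin{proof}
Work on a compact time interval, with $\eps,z,w$ in bounded sets. The equation for $\beta$ is linear, driven by the rough integral of the $c_i(\eps,X)$. So $\beta$ is bounded by (b), uniformly in $x$. Add $\eps$ and $z$ to the state as constant coordinates, and take the Young pairing $(w,h_1,\dots,h_m)$ as the driver. Truncating the vector fields for large $(\eps,z,\beta)$ does not change these solutions, and (a) applies.
\end{proof}

\section{Basic estimates}

For a nonempty word $I=(i_1,\dots,i_r)$ in the letters $1,\dots,d$, let $|I|=r$, and let $I*i$ be the word $I$ followed by $i$. Set $V_{[i]}=V_i$ and $V_{[I*i]}=[V_{[I]},V_i]$. The following hypothesis is in force from now on.

\begin{assumption}[UFG]\label{UFG}
The $V_i$ are of class $C_b^\infty$, and there is an integer $l$ such that every bracket can be written as
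\[
V_{[I]}=\sum_{1\le|J|\le l}\omega_I^JV_{[J]},\qquad\omega_I^J\in C_b^\infty(\R^n,\R).
\]
\end{assumption}

The condition persists when $l$ is increased, so we take $l\ge2$. Put
\[
\cA=\{I:1\le|I|\le l\},\qquad M=\#\cA,\qquad D=\sum_{I\in\cA}(|I|-1)\ge1,\qquad V^\eps_{[I]}=\eps^{|I|}V_{[I]}.
\]
For $I\in\cA$ we have
\begin{equation}\label{eq:c}
[\eps V_i,V^\eps_{[I]}]=\sum_{J\in\cA}(c_i)_{I,J}V^\eps_{[J]},\qquad\text{where}\quad
(c_i)_{I,J}(\eps,x)=\begin{cases}-\mathbf 1_{\{J=I*i\}},&|I|<l,\\[2pt]-\eps^{l+1-|J|}\,\omega_{I*i}^J(x),&|I|=l.\end{cases}
\end{equation}
We use these $M\times M$ matrices in \eqref{eq:system}. To each $h\in\cD(0,1)$ we attach the row vector $A_h=(A_h^J)_{J\in\cA}$ given by
\[
A_h^J(\eps,x,w)=\sum_{i=1}^d\int_0^1\beta_s(\eps,x,w)_{i,J}\,\dot h^i(s)\,ds,
\]
where the index $i$ is read as a one-letter word. This vector converts a shift of the noise into derivatives in the initial point.

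\begin{lemma}\label{variation}
Let $f\in C_b^\infty$, $T\ge1$ and $F(x,w)=f(X_T^{\eps,x}(w))$. For $h\in\cD(0,1)$,
\[
\frac{d}{dz}\Big|_{z=0}F(x,w+zh)=\sum_{J\in\cA}A_h^J(\eps,x,w)\,V^\eps_{[J]}F(x,w),
\]
where the vector fields act on the variable $x$.
\end{lemma}

\begin{proof}
By Proposition \ref{smooth} we may assume that $w$ is smooth. Let $Y_I(s)=(\partial_xX_s)^{-1}V^\eps_{[I]}(X_s)$. The chain rule and \eqref{eq:c} give
\[
dY_I=\sum_i(\partial_xX_s)^{-1}[\eps V_i,V^\eps_{[I]}](X_s)\,dw^i_s=\sum_{i,J}(c_i)_{I,J}(\eps,X_s)\,Y_J\,dw_s^i.
\]
Hence $Y_I(s)=\sum_J(\beta_s)_{I,J}V^\eps_{[J]}(x)$. By variation of constants, the derivative of $X_T$ in the direction $h$ is
\[
\partial_xX_T\sum_i\int_0^1Y_i(s)\dot h^i(s)\,ds=\sum_JA_h^J\,\partial_xX_T\,V^\eps_{[J]}(x).
\]
It remains to take the scalar product with $\nabla f(X_T)$.
\end{proof}

Given $h_1,\dots,h_m\in\cD(0,1)$, let $A$ be the $m\times M$ matrix with rows $A_{h_1},\dots,A_{h_m}$, and put
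\[
\Gamma(\eps,x,w)=\det(A^\top A).
\]
When $\eps=0$, the matrices $c_i$ are constant. They act on $y\in\R^{\cA}$ by $(c_iy)_I=-y_{I*i}$ if $|I|<l$, and $(c_iy)_I=0$ if $|I|=l$. Thus
\begin{equation}\label{eq:shift}
(c_{j_1}\cdots c_{j_r}y)_i=(-1)^ry_{(i,j_1,\dots,j_r)}\qquad(0\le r<l),
\end{equation}
and longer products vanish. In this case $\beta$, $A_h$ and $\Gamma$ do not depend on $x$, and we write $\beta_s(w)$, $A_h(w)$ and $\Gamma_0(w)$. For smooth $w$ and $J=(i,j_1,\dots,j_r)\in\cA$, Picard iteration gives
\begin{equation}\label{eq:iterated}
A_h^J(w)=(-1)^r\int_{1>s>s_1>\dots>s_r>0}dh^i(s)\,dw^{j_1}_{s_1}\cdots dw^{j_r}_{s_r}.
\end{equation}
So the column $J$ of $A$ is a homogeneous polynomial of degree $|J|-1$ in $w$. In particular, by continuity, every rough path satisfies
\begin{equation}\label{eq:homog}
\Gamma_0(\sigma w)=\sigma^{2D}\Gamma_0(w).
\end{equation}

The next theorem is the only non-degeneracy estimate we need. It does not involve the vector fields.

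\begin{theorem}\label{det}
For every integer $N\ge1$, there are a finite linearly independent family in $\cD(0,1)$ and a constant $C$ such that
\[
\Prob\big(\Gamma_0(B)\le\eta^2\big)\le C\eta^{N/D},\qquad\eta>0.
\]
\end{theorem}

We begin by finding one smooth path at which the matrix has full rank.

\begin{lemma}\label{path}
For $0\le a<b\le1$, there are $g,h_1,\dots,h_M\in\cD(a,b)$ such that $\det\big(A_{h_\mu}^J(g)\big)_{\mu,J}=1$.
\end{lemma}

\begin{proof}
Choose $g\in\cD(a,b)$ so as to minimize the dimension of
\[
K(g)=\big\{y\in\R^{\cA}:\ (\beta_s(g)y)_i=0\ \text{ for all }s\in[a,b]\text{ and }1\le i\le d\big\}.
\]
We claim that $K(g)=\{0\}$. Suppose that $0\ne y\in K(g)$, and take $b'\in(a,b)$ such that $g$ is constant after $b'$. Since $\beta_{b'}(g)$ is invertible, $y'=\beta_{b'}(g)y$ has a nonzero coordinate $y'_J$, say with $J=(i,j_1,\dots,j_r)$. For $v\in\R^r$, let $g_v\in\cD(a,b)$ agree with $g$ up to time $b'$ and then run successively along the segments $v_re_{j_r},\dots,v_1e_{j_1}$, where $(e_j)$ is the canonical basis of $\R^d$. Then $K(g_v)\subset K(g)$, and
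\[
(\beta_b(g_v)y)_i=\big(e^{v_1c_{j_1}}\cdots e^{v_rc_{j_r}}y'\big)_i.
\]
By \eqref{eq:shift}, the coefficient of $v_1\cdots v_r$ in this polynomial is $(-1)^ry'_J\neq0$. So $y\notin K(g_v)$ for some $v$, which contradicts minimality.

If $A_h(g)y=0$ for all $h\in\cD(a,b)$, then $y\in K(g)=\{0\}$. The rows $A_h(g)$ therefore span $\R^{\cA}$. Choose a basis among them, and rescale $h_1$ to make the determinant equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
For $\nu=1,\dots,N$, apply Lemma \ref{path} to the interval $(\frac{\nu-1}N,\frac\nu N)$. We get paths $g_\nu,h_{\nu,1},\dots,h_{\nu,M}$, and we set
\[
\Delta_\nu(w)=\det\big(A^J_{h_{\nu,\mu}}(w)\big)_{\mu,J}.
\]
Our family consists of all the $h_{\nu,\mu}$. It is linearly independent, because $A_h$ is linear in $h$ and the intervals are disjoint. Each $\Delta_\nu$ is a maximal minor of $A$, so $\Gamma_0\ge\Delta_\nu^2$ by the Cauchy--Binet formula.

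If $w$ is smooth, \eqref{eq:iterated} shows that $\Delta_\nu(uw+zg_\nu)$ is a homogeneous polynomial of degree $D$ in $(u,z)\in\R^2$. The coefficient of $z^D$ is $\Delta_\nu(g_\nu)=1$. In particular $g_\nu\ne0$, and
\[
z\mapsto\Delta_\nu(w+zg_\nu)\quad\text{is a monic polynomial of degree }D.
\]
This property is preserved by pointwise limits, so it holds for every rough path $w$. If such a polynomial has modulus at most $\eta$ at $z$, then $z$ is within $\eta^{1/D}$ of one of its $D$ complex roots. The set of these real $z$ has measure at most $2D\eta^{1/D}$.

Now let $z\in\R^N$. The number $\Delta_\nu(w+z\cdot g)$ depends only on $z_1,\dots,z_\nu$, because $g_{\nu+1},\dots,g_N$ vanish on $[0,\nu/N]$. Integrating in $z_N$, then in $z_{N-1}$, and so on, we obtain for every $w$
\[
\mathrm{Leb}\big\{z\in\R^N:\ |\Delta_\nu(w+z\cdot g)|\le\eta\ \text{ for all }\nu\big\}\le(2D\eta^{1/D})^N.
\]
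The $g_\nu$ are linearly independent. By Lemma \ref{split}, $B=\tilde B+\xi\cdot g$, where $\xi$ has a bounded density and is independent of $\tilde B$. Conditioning on $\tilde B$ concludes the proof.
\end{proof}

\section{Localized integration by parts formula}

Derivatives of expectations are taken along flows: $Vu(x)=\frac{d}{ds}\big|_{s=0}u(e^{sV}x)$. On smooth functions this is the usual action of $V$. The existence of these derivatives is part of each statement below.

In this section we fix $R>0$ and a linearly independent family $h_1,\dots,h_m\in\cD(0,1)$. For $\delta\in(0,1]$, let
\[
G_\delta=\{w:\ \|w\|\le R,\ \Gamma_0(w)\ge\delta\}.
\]
By Proposition \ref{smooth}, $\partial_\eps\Gamma$ is bounded for $|\eps|\le1$, $x\in\R^n$ and $\|w\|\le R$. Hence there is $\kappa\in(0,1]$, independent of $\delta$, such that
\begin{equation}\label{eq:kappa}
\Gamma(\eps,x,w)\ge\delta/2\qquad\text{for }w\in G_\delta,\quad0\le\eps\le\kappa\delta,\quad x\in\R^n.
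\end{equation}

\begin{definition}
A cutoff at level $\delta$, with constants $(K_r)_{r\ge0}$, is a Borel function $\psi$ on rough paths such that:
\begin{enumerate}
\item $\psi$ vanishes outside $G_\delta$;
\item for every $w$, the function $z\mapsto\psi(w+z\cdot h)$ is smooth, and its derivatives of order $r\ge0$ are bounded by $K_r\delta^{-r}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{ibp}
Let $\psi$ be a cutoff at level $\delta$. Let $0<\eps\le\kappa\delta$, $\delta\le\sigma\le1$, $T\ge1$ and $W=\sigma B$. For $I_1,\dots,I_k\in\cA$, there are random variables $\Psi(x)$ such that, for all $f\in C_b^\infty$,
\begin{equation}\label{eq:ibp}
V^\eps_{[I_1]}\cdots V^\eps_{[I_k]}\,\E\Big(f\big(X_T^{\eps,x}(W)\big)\psi(W)\Big)=\E\Big(f\big(X_T^{\eps,x}(W)\big)\Psi(x)\Big),
\end{equation}
and, for $1\le q<\infty$,
\begin{equation}\label{eq:weight}
\|\Psi(x)\|_{L^q}\le C\delta^{-3k}\,\Prob\big(\psi(W)\ne0\big)^{1/(2q)}.
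\end{equation}
The constant $C$ is independent of $x,\eps,\delta,\sigma,T$, and depends on $\psi$ only through $K_0,\dots,K_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{split}, $W=\tilde W+\sigma\xi\cdot h$ with $\tilde W$ independent of $\xi$. Let $\varphi$ be the density of $\sigma\xi$. Fix a rough path $w$, and regard $F=f(X_T^{\eps,x})$, $A$ and $\psi$ as functions of $(x,z)\in\R^n\times\R^m$ by evaluating them at $w+z\cdot h$. The expectation to be differentiated is $\E\,U(x,\tilde W)$, where
\[
U(x,w)=\int_{\R^m}F\,\psi\,\varphi\,dz.
\]
The set $Z=\{z:w+z\cdot h\in G_\delta\}$ is closed. It is bounded because the $h_\mu$ are linearly independent on $[0,1]$.

By \eqref{eq:kappa}, the left inverse $A^+=(A^\top A)^{-1}A^\top$ is smooth near $\R^n\times Z$. Its entries are polynomials in those of $A$, divided by $\Gamma$. Proposition \ref{smooth}, applied at the base point $w+z\cdot h$, shows that its derivatives of order $r$ are bounded by $C\delta^{-1-r}$ on $\R^n\times Z$, with $C$ independent of $w$.

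Lemma \ref{variation} says that $\nabla_zF=A\,(V^\eps_{[J]}F)_{J\in\cA}$. Hence $V^\eps_{[I]}F=\sum_\mu A^+_{I,\mu}\partial_{z_\mu}F$ on $\R^n\times Z$. For a smooth function $\rho(x,z)$ supported in $\R^n\times Z$, integration by parts in $\R^m$ gives
\[
V^\eps_{[I]}\int F\rho\,dz=\int F\,S_I\rho\,dz,\qquad S_I\rho=V^\eps_{[I]}\rho-\sum_{\mu=1}^m\partial_{z_\mu}\big(A^+_{I,\mu}\,\rho\big).
\]
The function $S_I\rho$ is again smooth and supported in $\R^n\times Z$. We may therefore iterate:
\begin{equation}\label{eq:cond}
V^\eps_{[I_1]}\cdots V^\eps_{[I_k]}U=\int F\,S_{I_1}\cdots S_{I_k}(\psi\varphi)\,dz.
\end{equation}

The differential operator $S_{I_1}\cdots S_{I_k}$ has order at most $k$. Each of its terms contains at most $k$ factors $A^+$, which carry at most $k$ derivatives in total. Its coefficients are thus bounded by $C\delta^{-2k}$ on $\R^n\times Z$. The derivatives of $\varphi$ of order $r$ are bounded by $C\sigma^{-r}(1+|z|/\sigma)^r\varphi$, and $\sigma\ge\delta$. Finally, all the derivatives of a smooth function vanish almost everywhere on its zero set: the zeros where the gradient is nonzero form a hypersurface, and one iterates. Hence, for almost every $z$,
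\begin{equation}\label{eq:point}
|S_{I_1}\cdots S_{I_k}(\psi\varphi)|\le C\delta^{-3k}(1+|z|/\sigma)^k\,\mathbf 1_{\{\psi\ne0\}}\,\varphi.
\end{equation}

In particular \eqref{eq:cond} is bounded uniformly in $(x,w)$, for every string of words. So we can differentiate $\E\,U(x,\tilde W)$ under the expectation, one vector field at a time. This proves \eqref{eq:ibp}, where $\Psi(x)$ is the value of $\varphi^{-1}S_{I_1}\cdots S_{I_k}(\psi\varphi)$ at $w=\tilde W$ and $z=\sigma\xi$. By \eqref{eq:point},
\[
|\Psi(x)|\le C\delta^{-3k}(1+|\xi|)^k\,\mathbf 1_{\{\psi(W)\ne0\}}\quad\text{almost surely},
\]
and the Cauchy--Schwarz inequality gives \eqref{eq:weight}.
\end{proof}

\section{Regularization bounds}

We can now prove the bounds of \cite{BOZ} in their general form.

\begin{theorem}\label{full}
Let $H\in(1/4,1)$ and suppose that Assumption \ref{UFG} holds. For $1<p<\infty$ and $I_1,\dots,I_k\in\cA$, there is a constant $C$ such that, for all $f\in C_b^\infty$, $x\in\R^n$ and $t\in(0,1]$,
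\[
|V_{[I_1]}\cdots V_{[I_k]}P_tf(x)|\le Ct^{-H(|I_1|+\dots+|I_k|)}\big(P_t|f|^p(x)\big)^{1/p}.
\]
\end{theorem}

\begin{proof}
Let $q=p/(p-1)$ and $\gamma=2D+2$. Fix an integer
\begin{equation}\label{eq:N}
N\ge2qD\big(\gamma k(l+3)+1\big),
\end{equation}
and let $h_1,\dots,h_m$ be the family given by Theorem \ref{det}. We pass from one scale to the next by the map
\[
\Lambda w=2^\gamma w_{\lambda\,\cdot},\qquad\lambda=2^{-(\gamma+1)/H},
\]
for which $\Lambda B$ has the law of $B/2$. No constant below depends on $f$, $x$, $t$ or the scale $j$.

\medskip\noindent\emph{Step 1: the cutoffs.}
Let $E$ be the finite dimensional space spanned by the restrictions to $[0,1]$ of the paths $h_\mu$, $\Lambda h_\mu$ and $\Lambda^{-1}h_\mu$. Let $\Pi w$ be the orthogonal projection onto $E$, in $L^2([0,1],\R^d)$, of the path underlying $w$. Take a smooth $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
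\[
\theta(w)=\mathbf 1_{\{\|w-\Pi w\|\le1\}}\;\phi\big(\|\Pi w\|_{L^2}^2\big).
\]
The first factor is invariant under translation by $E$. So $\theta$ is smooth along $E$, with bounded derivatives. By \eqref{eq:norm} and the equivalence of norms on $E$, there are $0<R_0<R$ such that $\theta(w)=1$ if $\|w\|\le R_0$, and $\theta(w)=0$ if $\|w\|>R$. We use this $R$ in Section 4, and we let $\kappa$ be as in \eqref{eq:kappa}.

Put $\chi_{-1}=0$ and, for $j\ge0$,
\[
\delta_j=2^{-\gamma j},\qquad\chi_j(w)=\theta(w)\big(1-\phi(\Gamma_0(w)/\delta_j)\big),\qquad
\psi_j(w)=\chi_j(w)\big(\chi_{j+1}(\Lambda w)-\chi_{j-1}(\Lambda^{-1}w)\big).
\]
The function $\chi_j$ depends only on the restriction of $w$ to $[0,1]$, and it vanishes outside $G_{\delta_j}$. By Proposition \ref{smooth}, its derivatives of order $r$ along $E$ are bounded by $C_r\delta_j^{-r}$. Since $\Lambda^{\pm1}(w+z\cdot h)=\Lambda^{\pm1}w+z\cdot\Lambda^{\pm1}h$, it follows that $\psi_j$ is a cutoff at level $\delta_j$, with constants independent of $j$.

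\medskip\noindent\emph{Step 2: a partition of unity.}
Define
\[
\eps_j=\kappa t^H\delta_j,\qquad\tau_j=\kappa^{1/H}\lambda^jt,\qquad W_j=\eps_j^{-1}B_{\tau_j\,\cdot}.
\]
Then $W_{j+1}=\Lambda W_j$, and $W_j$ has the law of $2^{-j}B$. A change of time in \eqref{eq:sde} gives
\begin{equation}\label{eq:rescale}
X_t^x=X^{\eps_j,x}_{T_j}(W_j),\qquad T_j=t/\tau_j\ge1.
\end{equation}
By \eqref{eq:homog}, the moments of $\|B\|$ and Theorem \ref{det},
\[
\Prob\big(\chi_j(W_j)\ne1\big)\le\Prob\big(\|B\|>2^jR_0\big)+\Prob\big(\Gamma_0(B)\le2\cdot4^{-j}\big)\le C2^{-jN/D}.
\]
This has two consequences. First, $\psi_j(W_j)$ vanishes when $\chi_{j+1}(W_{j+1})=\chi_{j-1}(W_{j-1})=1$. Therefore
\begin{equation}\label{eq:rare}
\Prob\big(\psi_j(W_j)\ne0\big)\le C2^{-jN/D},
\end{equation}
the case $j=0$ being trivial. Second, the telescoping sum
\[
\sum_{j=0}^r\psi_j(W_j)=\chi_r(W_r)\,\chi_{r+1}(W_{r+1})
\]
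tends to $1$ in $L^1$ as $r\to\infty$. Therefore
\[
P_tf=\sum_{j\ge0}u_j,\qquad u_j(x)=\E\big(f(X_t^x)\,\psi_j(W_j)\big).
\]

\medskip\noindent\emph{Step 3: summation.}
Let $L=|I_1|+\dots+|I_k|\le kl$. In view of \eqref{eq:rescale}, Proposition \ref{ibp} applies to $u_j$ with $(\eps,\delta,\sigma,T)=(\eps_j,\delta_j,2^{-j},T_j)$. H\"older's inequality, \eqref{eq:rare} and \eqref{eq:N} give
\begin{align*}
|V_{[I_1]}\cdots V_{[I_k]}u_j(x)|&\le C\,\eps_j^{-L}\,\delta_j^{-3k}\,2^{-jN/(2qD)}\big(P_t|f|^p(x)\big)^{1/p}\\
&\le C\,2^{-j}\,t^{-HL}\big(P_t|f|^p(x)\big)^{1/p}.
\end{align*}
The same estimate holds for each shorter string $I_i,\dots,I_k$, and $(P_t|f|^p)^{1/p}\le\|f\|_\infty$. All the differentiated series thus converge uniformly in $x$. So $\sum_ju_j$ can be differentiated term by term along the successive flows, and summing over $j$ proves the theorem.
\end{proof}

Bounding $(P_t|f|^p)^{1/p}$ by $\|f\|_\infty$, we obtain
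\[
\|V_{[I_1]}\cdots V_{[I_k]}P_tf\|_\infty\le Ct^{-H(|I_1|+\dots+|I_k|)}\|f\|_\infty,\qquad t\in(0,1].
\]
Theorem \ref{main} is the case of one-letter words.

\begin{remark}
The arXiv version of \cite{BOZ} states the $L^p$ bound for $p\ge1$, but the value $p=1$ has to be excluded. Take $n=d=1$ and $V_1=\partial_x$. If $f\ge0$ is supported in $[a,a+1]$, then $V_1P_1f(0)=\E(B_1f(B_1))\ge aP_1f(0)$, and $a$ can be arbitrarily large.
\end{remark}

\end{document}
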